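\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{On the Running Time of\\ Selfish Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $n$ weighted jobs on $m$ identical machines, the \emph{best-response process} repeatedly moves a job to a least loaded machine, provided that this lowers the load which the job experiences. Its maximum running time was studied in 2003 by Even-Dar, Kesselman and Mansour, who gave a lower bound of $\Omega(n^{m-1})$ for fixed $m$, and by Feldmann, Gairing, L\"ucking, Monien and Rode, who placed the maximum over all $m$ between $2^{\Omega(\sqrt n)}$ and $2^n$. We determine the growth rate in both regimes. The maximum running time is $\Theta(n^{2m-2})$ for every fixed $m\geq2$, and it is $n^{(1+o(1))\sqrt n}$ when $m$ is unrestricted. In particular, the process always stops in subexponential time. We also show that this fails if jobs may make improving moves which are not best responses.
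\end{abstract}

\section{Introduction}

Selfish load balancing is a model for the sharing of resources among users who act without coordination. It is the setting in which Koutsoupias and Papadimitriou~\cite{KP} introduced the price of anarchy, and it has become a standard example in algorithmic game theory~\cite{EKM,FGLMR,Fotakis,Goldberg}; see~\cite{Vocking} for a survey. Closely related dynamics arise in scheduling, as local search with the ``jump'' neighbourhood~\cite{BHW,FH,HV}.

This paper concerns the basic case of identical machines. There are $n$ \emph{jobs}, each with a weight $w(j)>0$, and there are $m$ \emph{machines}. An \emph{assignment} places every job on a machine. The \emph{load} $\ell(q)$ of a machine $q$ is the total weight of its jobs, and each job would like the load of its own machine to be small. Thus, transferring a job $j$ from a machine $p$ to a machine $q$ is an \emph{improving move} if
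\[\ell(p)-w(j)>\ell(q).\]
We call $p$ the \emph{donor} and $q$ the \emph{target}. An improving move is a \emph{best response} if its target has minimum load before the move, and a \emph{run} is a sequence of best responses. Every improving move decreases the sum of the squares of the loads. So the process eventually reaches an assignment with no improving move, which is a pure Nash equilibrium.

The time that this takes depends heavily on the order in which the jobs move. If the heaviest job that can improve always goes first, then no job moves twice~\cite{EKM}. If the donor is always a most loaded machine, then $O(n^2)$ moves suffice~\cite{BHW}. Selfish users need not follow such a rule, and so one would like to know the worst case. Let $T(n,m)$ be the maximum length of a run with $n$ jobs and $m$ machines, over all weights and initial assignments, and let
\[T(n):=\max_m T(n,m).\]

These quantities were investigated by Even-Dar, Kesselman and Mansour~\cite{EKM} and by Feldmann, Gairing, L\"ucking, Monien and Rode~\cite{FGLMR}. For two machines, the answer is $T(n,2)=\Theta(n^2)$; see~\cite{BHW,HV}. For more machines, long runs can be obtained by giving priority to light jobs.

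\begin{theorem}[Even-Dar et al.~\cite{EKM}]
\label{th:EKM}
$T(n,m)=\Omega(n^{m-1})$ for every fixed $m\geq2$.
\end{theorem}

When $m$ may grow with $n$, the running time is no longer polynomial.

\begin{theorem}[Feldmann et al.~\cite{FGLMR}]
\label{th:FGLMR}
$2^{\Omega(\sqrt n)}\leq T(n)\leq 2^n-1$.
\end{theorem}

To our knowledge, the gap in Theorem~\ref{th:FGLMR} has not been narrowed since. We show that none of the bounds in these two theorems is tight. Our first result determines $T(n,m)$ up to a constant factor for every fixed $m$.

\begin{theorem}
\label{th:fixed}
If $2\leq m\leq\sqrt n$, then
\[\left\lfloor\frac{n-m^2}{4(m-1)}\right\rfloor^{2m-2}\leq T(n,m)\leq\left(\frac{en}{m-1}\right)^{2m-2}.\]
In particular, $T(n,m)=\Theta(n^{2m-2})$ for every fixed $m\geq2$.
\end{theorem}

Our second result gives the asymptotics of $\log T(n)$. All logarithms are natural.

\begin{theorem}
\label{th:all}
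$T(n)=n^{(1+o(1))\sqrt n}$. More precisely,
\[\sqrt n\log n-O(\sqrt n\log\log n)\leq\log T(n)\leq\sqrt n\log n+O(\sqrt n).\]
\end{theorem}

The lower bounds in both theorems are attained by runs in which no two machines ever have equal loads, so they do not depend on how a job chooses among several least loaded machines. The upper bound in Theorem~\ref{th:all} does depend on the moves being best responses.

\begin{proposition}
\label{prop:improving}
For every $r\geq1$, there is an instance with $3r$ jobs and $2r$ machines which admits a sequence of at least $2^r-1$ improving moves.
\end{proposition}

In Section~\ref{sec:prelim}, we record some basic properties of runs and introduce ``levelling runs,'' the objects to which our inductive construction applies. In Section~\ref{sec:relay}, we describe a gadget, called a ``relay,'' which raises the loads of many machines at the expense of a single job, and we use it to build long levelling runs. The upper bounds are obtained in Section~\ref{sec:upper}, where the proofs of Theorems~\ref{th:fixed} and~\ref{th:all} are completed. Proposition~\ref{prop:improving} is proved in Section~\ref{sec:improving}, and Section~\ref{sec:open} contains two questions.

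\section{Preliminaries}
\label{sec:prelim}

Consider an assignment with minimum load $\mu$. A job $j$ on a machine $p$ is \emph{unhappy} if $\ell(p)-w(j)>\mu$; that is, if it has an improving move. A least loaded machine carries no unhappy jobs. The following facts are standard, and underlie the upper bounds in~\cite{EKM,FGLMR}.

\begin{observation}
\label{obs:basic}
Suppose that a job $j$ makes a best response at a time when the minimum load is $\mu$. Then the following hold after the move.
\begin{enumerate}
\item[(a)] The donor and the target both have load greater than $\mu$. In particular, the minimum load is at least $\mu$.
\item[(b)] Every unhappy job on the target is strictly lighter than $j$.
\item[(c)] Every unhappy job on any other machine was unhappy before the move.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) is immediate from the definitions. If $i$ is an unhappy job on the target, then (a) gives $\mu+w(j)-w(i)>\mu$, which proves (b). The loads of the other machines do not increase, and so (c) also follows from (a).
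\end{proof}

In the constructions, it is convenient to let each machine have some load which does not come from jobs.

\begin{definition}
A \emph{system} consists of a set of machines, a set of jobs with positive rational weights, and a rational \emph{base} $b(q)$ for each machine $q$. The load of $q$ is $b(q)$ plus the total weight of its jobs. Best responses and runs are defined as before.
\end{definition}

Bases may be negative, and Observation~\ref{obs:basic} holds for systems too. A run remains a run if we add a constant to all of the bases, or multiply all weights and bases by a positive constant. Using these operations, we can make any system \emph{normalized}, meaning that all loads lie in $[0,1)$ under every assignment and all bases are non-negative.

\begin{definition}
A run in a system is a \emph{levelling run} with \emph{source} $s$ if it starts with all jobs on the machine $s$ and ends with all loads equal. It is \emph{one-way} if $s$ is never a target.
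\end{definition}

The next lemma provides the opening moves of our levelling runs.

\begin{lemma}
\label{lem:deal}
Let $\alpha$ be an assignment in which a machine $s$ has load at least $a$ and every other machine has load exactly $a$. Then there is a run which starts with all jobs on $s$, ends with $\alpha$, and never has $s$ as a target.
\end{lemma}

\begin{proof}
Suppose that every job is either on $s$ or on the machine prescribed by $\alpha$, and that the assignment is not yet $\alpha$. Then $s$ has load at least $a$, and some machine has load less than $a$. Hence a least loaded machine $q$ is different from $s$ and lacks a job $j$ which $\alpha$ places on it. This job is on $s$, and $\ell(s)-w(j)\geq a>\ell(q)$. So moving $j$ to $q$ is a best response. Repeating this step leads to $\alpha$.
\end{proof}

We will make free use of ties between machines. These can be removed afterwards at the cost of $m$ jobs.

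\begin{lemma}
\label{lem:ties}
If a system with $m$ machines and $N$ jobs has a run of length $L$, then some system with $m$ machines and $N+m$ jobs has a run of length at least $L$ in which no two machines ever have equal loads.
\end{lemma}

\begin{proof}
Scale the system so that all weights and bases are integers, and let $\varepsilon=2^{-m-1}$. Add $m$ \emph{tiny} jobs of weights $2\varepsilon,4\varepsilon,\dots,2^m\varepsilon$, and increase the bases by distinct rationals from $[0,\varepsilon)$. These changes add less than $1$ to any load. The loads are now always distinct, since they are distinct modulo $\varepsilon$.

Divide the original run into \emph{phases}, where a phase consists of all moves made while the minimum load has a given value $\mu$. Let $q_1,\dots,q_r$ be the machines of load $\mu$ at the start of such a phase. By Observation~\ref{obs:basic}(a), we can number them so that the $i$th move of the phase has target $q_i$. Unless it is the last phase, it has exactly $r$ moves.

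We simulate the phase in the new system, assuming that all tiny jobs begin on one machine $x$. Allot the $r$ heaviest tiny jobs to $q_1,\dots,q_r$ in increasing order of weight. As long as some $q_i\neq x$ has not received its job, the least loaded machine is such a $q_i$, and its load is less than $\mu+\varepsilon$. Move its job there. This is a best response, because $x$ either is not among $q_1,\dots,q_r$ or retains its own allotted job, and in both cases it keeps a load of at least $\mu+2\varepsilon$.

Each tiny job exceeds the total weight of the lighter tiny jobs by $2\varepsilon$. So we now have $\ell(q_1)<\dots<\ell(q_r)<\mu+1$, and the original moves of the phase are best responses in their original order. Just before the move to $q_r$, if there is one, we transfer all tiny jobs to $q_r$. These transfers are best responses, as every other machine has load at least $\mu+1$ even without its tiny jobs. Thus the next phase also begins with all tiny jobs on one machine.
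\end{proof}

\begin{corollary}
\label{cor:reduction}
If a system with $m$ machines and $N$ jobs has a run of length $L$, then $T(n,m)\geq L$ for all $n\geq N+2m$. This is witnessed by a run in which no two machines ever have equal loads.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:ties}, shift the bases so that they are positive, and replace each base by a job of that weight which never moves. Split one of these jobs into several pieces to obtain exactly $n$ jobs.
\end{proof}

\section{Passing the Baton}
\label{sec:relay}

Like the constructions in~\cite{EKM,FGLMR}, ours uses heavy jobs to dislodge lighter ones, so that the lighter ones can repeat their moves. Before each repetition, the machines have to be raised by equal amounts. Spending one new job per machine in each repetition would be too expensive for Theorem~\ref{th:all}. The following gadget spends one in total.

\begin{definition}
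Let $C=\{c_1,\dots,c_p\}$ be a set of machines, with indices taken modulo $p$. A \emph{relay} on $C$ with $R$ laps consists of the following jobs.
\begin{itemize}
\item The \emph{batons} $x_1,\dots,x_{p-1}$, where $x_i$ has weight $p-i$ and is initially on $c_i$.
\item The \emph{starters} $y_1,\dots,y_R$, which have weight $p$ and are initially outside of $C$.
\end{itemize}
In \emph{lap} $t$, the starter $y_t$ moves to $c_t$, and then, for $i=1,\dots,p-1$ in turn, the baton $x_i$ moves from $c_{t+i-1}$ to $c_{t+i}$. If $C=\emptyset$, then the relay has no jobs and its laps have no moves.
\end{definition}

Each lap leaves the batons in the positions required by the next one. Note that a relay has at most $p+R$ jobs.

\begin{lemma}
\label{lem:relay}
Suppose that, at the start of lap $t$, every machine in $C$ has the minimum load $\mu$, and the machine carrying $y_t$ has load greater than $\mu+p$. Then lap $t$ is a run, and it increases the load of every machine in $C$ by exactly $1$.
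\end{lemma}

\begin{proof}
For $1\leq i\leq p-1$, the machine $c_{t+i-1}$ receives weight $p-i+1$ and then gives up weight $p-i$. The remaining machine $c_{t+p-1}$ receives weight $1$. So every donor is left with load greater than $\mu$, and every machine of $C$ finishes with load $\mu+1$. Each target is untouched until its turn, and therefore has the minimum load $\mu$ at that time.
\end{proof}

We use relays to prove two lemmas, each of which multiplies the length of a levelling run by $R$. In both proofs, the jobs of the given system are called \emph{old}, and the \emph{floor} of a machine in the new system is its load minus the weight of the old jobs on it. The first lemma adds a machine, which supplies the new jobs.

\begin{lemma}
\label{lem:addMachine}
Let $k,R\geq1$, and suppose that there is a levelling run of length $L$ with $k$ machines and $N$ jobs. Then there is a one-way levelling run of length at least $R(L+1)$ with $k+1$ machines and at most $N+(k-1)+2R$ jobs.
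\end{lemma}

\begin{proof}
Normalize the given system. Let $b$ denote its bases, let $s$ be the source, let $z\in[0,1)$ be the common load at the end of the run, and let $C$ be the set of the $k-1$ machines other than $s$.

Add a machine $d$ with base $z+R$. Add a relay on $C$ with $R$ laps, and add $R$ further jobs $h_1,\dots,h_R$ of weight $1$. Let $\alpha$ be the assignment in which the old jobs are placed as at the end of the given run, the batons are in their initial positions, and all starters and all $h_t$ are on $d$. Choose the new base of each old machine $q$ so that its floor under $\alpha$ is $b(q)$. Under $\alpha$, the old machines have load $z$ and $d$ has a larger load. By Lemma~\ref{lem:deal}, we can reach $\alpha$ from the assignment with all jobs on $d$, without using $d$ as a target.

We continue in $R$ rounds. At the start of round $t$, every old machine $q$ has floor $b(q)+t-1$ and load $z+t-1$. The round has four parts.
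\begin{enumerate}
\item[(i)] Perform lap $t$. Lemma~\ref{lem:relay} applies, since the base of $d$ exceeds $z+t-1$. Each $c\in C$ now has floor $b(c)+t\geq t$.
\item[(ii)] Move every old job which is not on $s$ to $s$.
\item[(iii)] Move $h_t$ from $d$ to $s$.
\item[(iv)] Repeat the given run with the old jobs.
\end{enumerate}
Before each move of (ii) and (iii), the load of $s$ is less than $t$, by normalization. Every other machine has load at least $t$, both before and after the move. So these moves are best responses.

At the start of (iv), all old jobs are on $s$, and every old machine $q$ has floor $b(q)+t$. During (iv), the loads of the old machines are therefore those of the given run, increased by $t$. The minimum load in the given run never exceeds $z$, by Observation~\ref{obs:basic}(a), while $d$ has load at least $z+R\geq z+t$. Hence the moves of (iv) are best responses, and they leave every old machine with load $z+t$.

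After round $R$, the machine $d$ has no jobs, and so all $k+1$ machines have load $z+R$. The machine $d$ is never a target, and each round has at least $L+1$ moves.
\end{proof}

The second lemma gains another factor of $R$ without adding a machine. It relies on the fact that a one-way run remains a run when extra load is placed on its source. This allows two machines to take turns as the source, passing a gradually shrinking surplus back and forth.

\begin{lemma}
\label{lem:alternate}
Let $k\geq2$ and $R\geq1$, and suppose that there is a one-way levelling run of length $L$ with $k$ machines and $N$ jobs. Then there is a levelling run of length at least $R(L+1)$ with $k$ machines and at most $N+(k-2)+2R$ jobs.
\end{lemma}

\begin{proof}
Normalize the given system, and define $b$, $s$ and $z$ as in the previous proof. Choose a machine $s'\neq s$, and let $C$ be the set of the other $k-2$ machines. Put $u_t=s$ for even $t$ and $u_t=s'$ for odd $t$.

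Add a relay on $C$ with $R$ laps, and add jobs $h_1,\dots,h_R$ with
\[w(h_t):=1+b(s)-b(s')+(R-t)k.\]
These weights are positive, by normalization. Let $\alpha$ be the assignment in which the old jobs are placed as at the end of the given run, the batons are in their initial positions, and $h_t$ and the starter $y_t$ are on $u_{t-1}$ for each $t$. Choose the new bases so that, under $\alpha$, the floor of $s$ is $b(s)+Rk$ and the floor of every other machine $q$ is $b(q)$. Then $s$ has load $z+Rk$ and the other machines have load $z$. By Lemma~\ref{lem:deal}, we can reach $\alpha$ from the assignment with all jobs on $s$.

We continue in $R$ rounds, maintaining the following conditions at the end of round $t$.
\begin{enumerate}
\item[(A)] The floor of each $c\in C$ is $b(c)+t$, the floor of $u_{t+1}$ is $b(s')+t$, and the floor of $u_t$ is $b(s)+t+(R-t)k$.
\item[(B)] The load of $u_t$ is $z+t+(R-t)k$, and every other load is $z+t$.
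\end{enumerate}
For $t=0$, these are properties of $\alpha$. Given that they hold for $t-1$, round $t$ has four parts.
\begin{enumerate}
\item[(i)] Perform lap $t$.
\item[(ii)] Move every old job which is not on $u_t$ to $u_t$.
\item[(iii)] Move $h_t$ from $u_{t-1}$ to $u_t$.
\item[(iv)] Repeat the given run with the old jobs, with $u_t$ in the role of $s$ and $u_{t-1}=u_{t+1}$ in the role of $s'$.
\end{enumerate}

Let us check that these moves are best responses. During (i)--(iii), the floor of $u_{t-1}$ never increases, and it ends at
\[b(s)+t-1+(R-t+1)k-(k-2)-w(h_t)=b(s')+t.\]
Thus the load of $u_{t-1}$ stays at least $t$, which exceeds $z+t-1$. By (B), Lemma~\ref{lem:relay} applies to (i), and afterwards each $c\in C$ has floor $b(c)+t\geq t$. Before each move of (ii) and (iii), the machine $u_t$ has floor $b(s')+t-1$, and so its load is less than $t$. All other loads are at least $t$, both before and after the move. So these moves are best responses as well. They leave $u_t$ with floor
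\[b(s')+t-1+w(h_t)=b(s)+t+(R-t)k,\]
and so (A) holds.

At the start of (iv), all old jobs are on $u_t$. By (A), the loads during (iv) are those of the given run increased by $t$, except that the source has a further load of $(R-t)k\geq0$. As the source is never a target, every move is still a best response. The final loads are as in (B).

For $t=R$, condition (B) says that all loads are equal. Each round has at least $L+1$ moves, and the lemma follows.
\end{proof}

Applying the two lemmas alternately gives the construction behind both lower bounds.

\begin{theorem}
\label{th:construction}
If $m\geq2$, $R\geq1$ and $n\geq m^2+4R(m-1)$, then $T(n,m)\geq R^{2m-2}$.
\end{theorem}

\begin{proof}
The empty run with one machine and no jobs is a levelling run. For $k=1,\dots,m-1$, pass from $k$ machines to $k+1$ machines by applying Lemma~\ref{lem:addMachine} and then Lemma~\ref{lem:alternate}. This adds at most $2(k-1)+4R$ jobs, and it turns a run of length $L$ into one of length at least $R^2(L+1)$. We end with a run of length at least $R^{2m-2}$ in a system with $m$ machines and
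\[N\leq(m-1)(m-2)+4R(m-1)\]
jobs. Since $(m-1)(m-2)+2m\leq m^2$, we have $N+2m\leq n$, and Corollary~\ref{cor:reduction} applies.
\end{proof}

\section{Upper Bounds from Unhappy Jobs}
\label{sec:upper}

We return to the original model, with $n$ jobs of positive real weight and no bases. For an integer $r\geq0$, write
\[S_r:=\sum_{i=0}^r\binom ni.\]
Our first lemma shows that a short summary of the unhappy jobs never repeats during a run.

\begin{lemma}
\label{lem:signature}
A run with at most $n$ jobs on $m$ machines has length less than $S_{m-1}^2$.
\end{lemma}

\begin{proof}
Give the jobs distinct labels from $\{1,\dots,n\}$ in non-decreasing order of weight. To each machine which carries an unhappy job, associate the pair $(h,c)$, where $h$ is the largest label of an unhappy job on it and $c$ is the number of unhappy jobs on it. The \emph{signature} of an assignment is the set of these pairs. The \emph{value} of $(h,c)$ is $nh+c$, and we put
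\[\Phi:=\sum_{(h,c)}3^{nh+c},\]
where the sum is over the signature.

We claim that every best response decreases $\Phi$. The job which moves is unhappy, so the donor has a pair $(h,c)$ before the move; let $v=nh+c$. By Observation~\ref{obs:basic}(c), the set of unhappy jobs on the donor strictly shrinks. So its pair either disappears or has value at most $v-1$ after the move. The target has no pair before the move. By Observation~\ref{obs:basic}(b), its unhappy jobs after the move have labels less than $h$, and so its new pair, if any, has value at most $n(h-1)+n\leq v-1$. By Observation~\ref{obs:basic}(c), the contribution of every other machine does not increase. Since $2\cdot3^{v-1}<3^v$, the claim follows.

Hence the assignments in a run have distinct signatures. A signature has at most $m-1$ pairs, because a least loaded machine has none. In a signature with $i$ pairs, the first coordinates form an $i$-element subset of $\{1,\dots,n\}$. The second coordinates, listed in the order of the first, are positive integers with sum at most $n$, and there are $\binom ni$ such sequences. So there are at most $\sum_{i=0}^{m-1}\binom ni^2\leq S_{m-1}^2$ signatures.
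\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
The upper bound follows from Lemma~\ref{lem:signature} and the standard estimate $S_r\leq(en/r)^r$ for $1\leq r\leq n$. For the lower bound, let $R=\lfloor(n-m^2)/(4(m-1))\rfloor$. There is nothing to prove if $R=0$, and otherwise we apply Theorem~\ref{th:construction}.
\end{proof}

For large $m$, Lemma~\ref{lem:signature} is too weak on its own. We will apply it to parts of a run in which few machines receive jobs.

\begin{corollary}
\label{cor:fewTargets}
If all targets of a run lie in a set $B$ of at most $k$ machines, then the run has length less than $(n+1)S_k^2$.
\end{corollary}

\begin{proof}
No job ever leaves $B$, so at most $n$ moves have their donor outside of $B$. These moves cut the rest of the run into at most $n+1$ intervals. Each non-empty interval is a run in the instance formed by the machines of $B$ and their jobs, and so it has length at most $S_k^2-1$ by Lemma~\ref{lem:signature}. The total is at most $n+(n+1)(S_k^2-1)$.
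\end{proof}

The other ingredient is that machines with few jobs are rarely targets. Say that a move is \emph{$r$-small} if its target carries at most $r$ jobs just before the move.

\begin{lemma}
\label{lem:small}
For every $r\geq0$, a run contains fewer than $(n+1)S_r$ moves which are $r$-small.
\end{lemma}

\begin{proof}
A donor never becomes empty, so at most $n$ moves have an empty target. Now suppose that, just before some move, the set of jobs on the target is $X\neq\emptyset$, and let $\mu$ be the total weight of $X$. After this move, the jobs of $X$ are on a machine of load greater than $\mu$. By Observation~\ref{obs:basic}(a), every later move leaves both its donor and its target with load greater than $\mu$. Hence the jobs of $X$ stay on machines of load greater than $\mu$, and $X$ is never again the set of jobs on a machine. The number of $r$-small moves is therefore at most $n+S_r-1$.
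\end{proof}

To finish, we play these two bounds against each other. The threshold for ``few jobs'' is allowed to depend on the current assignment, and this is what yields the sharp constant in the exponent.

\begin{proof}[Proof of Theorem~\ref{th:all}]
For the lower bound, let $n$ be large and take
\[m=\left\lfloor\left(1-\frac1{\log n}\right)\sqrt n\right\rfloor,\qquad R=\left\lfloor\frac{\sqrt n}{4\log n}\right\rfloor.\]
Then $n-m^2\geq n/\log n\geq4R(m-1)$, and Theorem~\ref{th:construction} gives
\[\log T(n)\geq(2m-2)\log R=\sqrt n\log n-O(\sqrt n\log\log n).\]

For the upper bound, put $K=\lceil\sqrt n\rceil$. We first note that, for every assignment, there is some $k\in\{0,\dots,K\}$ such that
\begin{equation}
\label{eq:type}
\text{at most $k$ machines carry more than $2(K-k)$ jobs.}
\end{equation}
Otherwise, for each such $k$, the machine with the $(k+1)$st largest number of jobs would exist and carry at least $2(K-k)+1$ jobs. Summing over $k$ would give at least $(K+1)^2>n$ jobs.

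Now take any run, and divide it into consecutive \emph{segments} as follows. At the start of a segment, choose $k$ satisfying~\eqref{eq:type} for the current assignment, and call it the \emph{type} of the segment. The segment ends with the next $2(K-k)$-small move, or at the end of the run if there is no such move.

Consider a segment of type $k$, and let $B$ be the set of machines which carry more than $2(K-k)$ jobs at its start. A machine outside of $B$ gains no jobs until it is a target, and so the first move with a target outside of $B$ is $2(K-k)$-small. Thus all moves of the segment, except possibly the last, have their targets in $B$. By Corollary~\ref{cor:fewTargets}, the segment has length at most $(n+1)S_k^2$. Also, all but at most one of the segments of type $k$ end with a $2(K-k)$-small move. By Lemma~\ref{lem:small}, there are at most $(n+1)S_{2K-2k}$ of them. Therefore
\[T(n)\leq(n+1)^2\sum_{k=0}^KS_k^2\,S_{2K-2k}.\]
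For every $r\geq0$, we have
\[S_r\leq n^{r/2}\sum_{i=0}^n\binom ni n^{-i/2}=n^{r/2}\left(1+\frac1{\sqrt n}\right)^n\leq n^{r/2}e^{\sqrt n}.\]
It follows that
\[T(n)\leq(n+1)^2(K+1)\,n^Ke^{3\sqrt n},\]
and so $\log T(n)\leq\sqrt n\log n+O(\sqrt n)$.
\end{proof}

\section{Exponential Time Construction for Improving Moves}
\label{sec:improving}

If a target need not have minimum load, then a constant number of extra jobs is enough to double the length of a sequence of moves.

\begin{proof}[Proof of Proposition~\ref{prop:improving}]
Take machines $1,\dots,2r$ with bases $b(q)=-2^q$, and jobs $1,\dots,r$ with $w(j)=4^j$. As in Corollary~\ref{cor:reduction}, the bases can be shifted and replaced by $2r$ jobs which never move.

For $1\leq i\leq r$, we define a sequence $P_i$ of improving moves of the jobs $1,\dots,i$ among the machines $1,\dots,2i$, to be performed while no other job is on these machines. It starts with each job $j\leq i$ on machine $2j-1$ and ends with each job $j\leq i$ on machine $2j$. The sequence $P_1$ is a single move. For $i\geq2$, the sequence $P_i$ has five parts.
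\begin{enumerate}
\item[(i)] Perform $P_{i-1}$.
\item[(ii)] Move job $i-1$ to machine $2i$, and move each job $j\leq i-2$ to machine $2j+1$. Each of these jobs goes to an empty machine with a smaller base, so the moves are improving.
\item[(iii)] Move job $i$ to machine $2i$. This is improving because $-2^{2i-1}>-2^{2i}+4^{i-1}$.
\item[(iv)] For $j=i-1,\dots,1$ in turn, move job $j$ to machine $2j-1$. At its turn, job $j$ shares machine $2j+1$ or $2j+2$ with job $j+1$, and so it leaves behind a load of at least $-2^{2j+2}+4^{j+1}=0$. The target has load at most $-2^{2j-1}+4^{j-1}<0$. So these moves are improving.
\item[(v)] Perform $P_{i-1}$ again.
\end{enumerate}
The length of $P_i$ is more than twice that of $P_{i-1}$, and hence $P_r$ has at least $2^r-1$ moves.
\end{proof}

\section{Open Problems}
\label{sec:open}

Theorem~\ref{th:all} identifies the leading term of $\log T(n)$, but not the next one. The loss in the lower bound comes from dividing the jobs between two purposes. Almost all of them are needed as batons if there are to be about $\sqrt n$ machines, and this limits the number of laps in each relay to $o(\sqrt n)$. We do not know whether this loss can be avoided.

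\begin{question}
Is $\log T(n)=\sqrt n\log n+O(\sqrt n)$?
\end{question}

For arbitrary improving moves, the gap is wider. The sum of the squares of the loads depends only on how the jobs are partitioned, so no partition repeats and there are at most $n^n$ moves. Proposition~\ref{prop:improving} gives a lower bound of $2^{\lfloor n/3\rfloor}-1$.

\begin{question}
Is there a constant $c$ such that every sequence of improving moves with $n$ jobs on identical machines has length at most $c^n$?
\end{question}

\end{document}
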